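\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\newtheorem{exs}[theo]{Examples}
\newcommand{\Lp}{L^p([-1,0],X)}
\newcommand{\Wp}{W^{1,p}([-1,0],X)}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title[Semigroups and arbitrary delay operators]{Semigroups and partial differential equations with arbitrary delay operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the generators $A$ on a Banach space $X$ for which
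$u'(t)=Au(t)+\Phi u_t$ is well-posed for every bounded delay operator
$\Phi:\Wp\to X$. For each $1\le p<\infty$ they are exactly the generators of
semigroups of bounded semivariation, hence exactly the bounded operators if $X$
does not contain $c_0$. We also show that existence of solutions alone implies
well-posedness, and we give a necessary and sufficient criterion for delays
bounded away from zero. The results are applied to a reaction-diffusion equation.
\end{abstract}
\maketitle

\section{Introduction}

Many linear partial differential equations with delay take the form
\begin{equation}\tag{DE}
\begin{cases}
u'(t)=Au(t)+\Phi u_t,& t\ge0,\\
u(0)=x,\quad u_0=f.
\end{cases}
\end{equation}
Here $A$ generates a strongly continuous semigroup $S=(S(t))_{t\ge0}$ on a
Banach space $X$, $u_t(\sigma):=u(t+\sigma)$, and $\Phi\in\cL(\Wp,X)$ with
$1\le p<\infty$. A.~B\'atkai and S.~Piazzera \cite[Theorem 2.8]{BP} proved that
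(DE) is well-posed if and only if an associated operator matrix $\cA$ is a
generator on $X\times\Lp$. They deduced \cite[Theorem 3.3]{BP} that (DE) is
well-posed if, for some $t_0>0$ and $\theta<1$, the solutions $v$ of the equation
without the delay term satisfy the Miyadera condition
\begin{equation}\tag{M}
\int_0^{t_0}\|\Phi v_s\|\,ds\le\theta\,\|(v(0),v_0)\|.
\end{equation}
For $p>1$ this covers Stieltjes integrals with kernels of bounded variation.
Further sufficient conditions are due to L.~Maniar and J.~Voigt \cite{MV}, to
S.~Hadd, A.~Idrissi and A.~Rhandi \cite{HIR}, and to H.~Vogt and J.~Voigt
\cite{VV}; see also the monograph \cite{BPbook}.

All these results restrict $\Phi$. If $\dim X<\infty$, however, M.~Delfour
\cite{Del} showed that no restriction is needed (see also \cite{BHS}, and
K.-J.~Engel \cite{Eng} for bounded $A$). Our main result,
Theorem~\ref{main}, says exactly when this remains true. For every $X$ and every $p$,
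\begin{quote}
\emph{{\rm(DE)} is well-posed for all $\Phi\in\cL(\Wp,X)$ if and only if $S$ has
bounded semivariation.}
\end{quote}

In Section 2 we sharpen the equivalence theorem of \cite{BP}: when $A$ is a
generator, uniqueness and continuous dependence follow from existence.

In the third section we give a sufficient condition (N) for well-posedness which
requires no smallness. The norm stands outside the integral, as in the
perturbation theorem of W.~Desch and W.~Schappacher \cite{DS}. If the delay is
bounded away from zero, (N) is also necessary, and it is strictly weaker than (M).
For an individual $\Phi$ acting up to $\sigma=0$ we do not obtain a necessary and
sufficient condition. An example shows that no condition invariant under
$\Phi\mapsto-\Phi$, such as (M) or (N), can be one.

In the last section we prove the main result. C.~Travis \cite{Tr} showed that
bounded semivariation is equivalent to the classical solvability of $u'=Au+h$,
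$u(0)=0$, for all continuous $h$. By a theorem of J.-B.~Baillon \cite{Ba,EG}, it
forces $A$ to be bounded unless $X$ contains $c_0$; see \cite{JSW,PS} for recent
refinements. These theorems do not give the necessity we need, because a delay
term produces only those $h$ which are convolutions. We show that convolutions of
two continuous functions are already enough. The proof combines a gliding hump
argument, in the spirit of Baillon's, with the theorems of Maurey--Pisier and
Krivine, and with the triangular truncation of the Hilbert matrix as used by
S.~Kwapie\'n and A.~Pe\l czy\'nski \cite{KP}.

We close with a reaction-diffusion equation. It is well-posed for H\"older
continuous kernels, including some that violate (M), and ill-posed for some
continuous kernels.

\section{Existence and well-posedness}

Throughout, $X$ is a complex Banach space, $A$ generates a strongly continuous
semigroup $S$ on $X$, and $M:=\sup_{0\le t\le1}\|S(t)\|$. The space $\Wp$ carries
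the norm $\|f\|_p+\|f'\|_p$. We write
\[
\epsilon_\lambda(\sigma):=e^{\lambda\sigma},\qquad
\Phi_\lambda x:=\Phi(\epsilon_\lambda\otimes x),\qquad
(S*h)(t):=\int_0^tS(t-s)h(s)\,ds.
\]
On $\cE:=X\times\Lp$ we consider the closed, densely defined operator
\[
\cA:=\begin{pmatrix}A&\Phi\\0&\frac d{d\sigma}\end{pmatrix},\qquad
D(\cA):=\{(x,f)\in D(A)\times\Wp: f(0)=x\}.
\]
We use the terminology of \cite{BP}. A \emph{solution} is a function
$u\in C([-1,\infty),X)\cap C^1([0,\infty),X)$ which satisfies (DE), with
$u(t)\in D(A)$ and $u_t\in\Wp$ for all $t\ge0$. The equation is \emph{well-posed}
if every $(x,f)\in D(\cA)$ has a unique solution, and convergence of the data in
$\cE$ implies locally uniform convergence of the solutions on $[0,\infty)$.
A \emph{local solution} is defined in the same way on some interval $[-1,T]$, $T>0$.

\begin{lemma}\label{res}
There is $\lambda_0$, depending only on $A$, $p$ and an upper bound for
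$\|\Phi\|$, such that $R(\lambda,\cA)$ exists and is uniformly bounded for real
$\lambda\ge\lambda_0$. For these $\lambda$ it depends norm continuously on $\Phi$.
\end{lemma}

\begin{proof}
Let $\lambda\ge1$ and $(R_\lambda g)(\sigma):=\int_\sigma^0e^{\lambda(\sigma-r)}g(r)\,dr$.
Then $\|R_\lambda g\|_p\le\|g\|_p/\lambda$ and $(R_\lambda g)'=\lambda R_\lambda g-g$,
so $R_\lambda:L^p\to W^{1,p}$ has norm at most $3$. As in \cite[Lemma 4.1]{BP},
the equation $(\lambda-\cA)(x,f)=(y,g)$ is equivalent to
\begin{equation}\label{char}
f=\epsilon_\lambda\otimes x+R_\lambda g,\qquad
(\lambda-A-\Phi_\lambda)x=y+\Phi R_\lambda g .
\end{equation}
We have $\|\Phi_\lambda\|\le2\|\Phi\|\lambda^{1-1/p}$ and
$\|R(\lambda,A)\|=O(1/\lambda)$. Hence $\|\Phi_\lambda R(\lambda,A)\|\le1/2$ for
large $\lambda$, and the Neumann series gives all assertions.
\end{proof}

\begin{theo}\label{exist}
The following assertions are equivalent.
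\begin{enumerate}[(i)]
\item {\rm(DE)} has at least one solution for every $(x,f)\in D(\cA)$.
\item {\rm(DE)} is well-posed.
\item $\cA$ generates a strongly continuous semigroup on $\cE$.
\end{enumerate}
\end{theo}

\begin{proof}
By \cite[Theorem 2.8]{BP} only (i)$\Rightarrow$(iii) needs a proof. If $u$ solves
(DE), then $t\mapsto(u(t),u_t)$ is a $C^1$ solution of the Cauchy problem for $\cA$
\cite[Proposition 2.3]{BP}. By Lyubich's theorem \cite[Theorem 4.1.2]{Pa}, a
Cauchy problem has at most one solution if the resolvent exists and is bounded on
a half-line $[\lambda_0,\infty)$, and Lemma~\ref{res} provides this. Finally, a
densely defined operator with nonempty resolvent set is a generator if its Cauchy
problem has a unique $C^1$ solution for each initial value in its domain
\cite[Theorem 4.1.3]{Pa}.
\end{proof}

\section{A generation criterion}

For $0<t_0\le1$ and $u\in W^{1,p}([-1,t_0],X)$ put
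\[
(Fu)(t):=\int_0^tS(t-s)\Phi u_s\,ds,\qquad0\le t\le t_0 .
\]
We consider the following condition: there are $t_0$ and $C$ such that
\begin{equation}\tag{N}
\sup_{0\le t\le t_0}\|(Fu)(t)\|\le C\|u\|_{L^p([-1,t_0],X)}
\quad\text{for all }u\in W^{1,p}([-1,t_0],X).
\end{equation}
We say that $\Phi$ \emph{has a gap} if there is $\delta\in(0,1)$ such that
$\Phi f=0$ whenever $f$ vanishes on $[-1,-\delta]$.

\begin{theo}\label{crit}
If {\rm(N)} holds, then {\rm(DE)} is well-posed. If $\Phi$ has a gap, the converse
is also true.
\end{theo}

\begin{proof}
Assume (N). A $W^{1,p}$ function can be extended to a longer interval with an
arbitrarily small increase of its $L^p$ norm. So (N) persists, with the same $C$,
when $t_0$ is decreased, and we may assume $Ct_0^{1/p}<1$. Extend $F$ by density
to a bounded operator from $L^p([-1,t_0],X)$ to $C([0,t_0],X)$. We have
\begin{equation}\label{Fid}
(Fu)(t)=\int_0^tS(s)\Phi u_0\,ds+\int_0^t(Fu')(s)\,ds
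\quad\text{for }u\in W^{1,p}([-1,t_0],X).
\end{equation}
For smooth $u$ this follows from $(S*h)'=S(\cdot)h(0)+S*h'$ with $h(s)=\Phi u_s$,
and both sides are continuous in $u\in W^{1,p}$.

Let $(x,f)\in D(\cA)$. The contraction principle yields $v\in L^p([-1,t_0],X)$ with
\[
v=f'\ \text{ on }[-1,0),\qquad v=S(\cdot)(Ax+\Phi f)+Fv\ \text{ on }[0,t_0].
\]
Put $u(t):=x+\int_0^tv(s)\,ds$ for $-1\le t\le t_0$. Then $u_0=f$, $u$ is $C^1$ on
$[0,t_0]$, and \eqref{Fid} gives $u=S(\cdot)x+Fu$ there. Consequently
\[
A\int_0^tu(s)\,ds=u(t)-x-\int_0^t\Phi u_s\,ds .
\]
The right-hand side is $C^1$ and $A$ is closed, so $u(t)\in D(A)$ and $u$ solves
(DE) on $[0,t_0]$. Since $(u(t_0),u_{t_0})\in D(\cA)$, we can repeat the
construction and obtain a global solution. Now apply Theorem~\ref{exist}.

Conversely, let (DE) be well-posed and let $\Phi$ have a gap $\delta$. Put
$t_0:=\delta/2$ and choose a smooth $\chi:[-1,0]\to[0,1]$ with $\chi=1$ on
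$[-1,-t_0]$ and $\chi(0)=0$. Given $u\in W^{1,p}([-1,t_0],X)$, let $w$ be the
solution with data $(0,\chi u_0)$. For $0\le s\le t_0$ the functions $w_s$ and
$u_s$ agree on $[-1,-\delta]$, so $w=Fu$ on $[0,t_0]$. The semigroup generated by
$\cA$ is bounded on $[0,t_0]$, and (N) follows.
\end{proof}

Recall that $S$ has \emph{bounded semivariation} if
\[
V:=\sup\Bigl\|\sum_{i=1}^n\bigl(S(s_i)-S(s_{i-1})\bigr)x_i\Bigr\|<\infty,
\]
where the supremum runs over all $n$, all $0\le s_0<\dots<s_n\le1$ and all
$\|x_i\|\le1$.

\begin{exs}\label{exs}
We take $t_0=1$ and put
\[
G(t):=\int_0^t\Phi u_s\,ds,\qquad
m(\delta):=\sup\{\|\Phi f\|:\|f\|_p\le\delta,\ \|f'\|_p\le1\}.
\]
For $0\le s<t\le1$ the function $\int_s^tu_r\,dr$ has $L^p$ norm at most
$(t-s)\|u\|_p$ and derivative $u_t-u_s$. Therefore
\begin{equation}\label{G}
\|G(t)-G(s)\|\le2m(t-s)\|u\|_p\le4\|\Phi\|\,\|u\|_p .
\end{equation}
\begin{enumerate}[(a)]
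\item \emph{If $S$ has bounded semivariation, then {\rm(N)} holds for every $\Phi$.}
Indeed, with $s_i=it/n$, the vector $(Fu)(t)$ is the limit of
\begin{multline*}
\sum_{i=1}^nS(t-s_i)\bigl(G(s_i)-G(s_{i-1})\bigr)\\
=G(t)+\sum_{i=1}^{n-1}\bigl(S(t-s_i)-S(t-s_{i+1})\bigr)G(s_i).
\end{multline*}
By \eqref{G} its norm is at most $4(1+V)\|\Phi\|\,\|u\|_p$.

\item \emph{If $S$ is analytic and $\int_0^1m(\delta)\,d\delta/\delta<\infty$, then
{\rm(N)} holds.} This follows from \eqref{G}, from $\|AS(t)\|=O(1/t)$, and from
\[
(Fu)(t)=S(t)G(t)+\int_0^tAS(t-s)\bigl(G(s)-G(t)\bigr)\,ds .
\]
For $p>1$ it applies to every $\Phi\in\cL(C([-1,0],X),X)$, because
\begin{equation}\label{sob}
\|f\|_\infty\le\delta^{-1/p}\|f\|_p+\delta^{1-1/p}\|f'\|_p,\qquad0<\delta\le1 .
\end{equation}

\item If $\int_0^1\|\Phi u_s\|\,ds\le C\|u\|_p$ for all $u$, then (N) holds for
every generator $A$. By Fubini's theorem this includes the known case of kernels
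of bounded variation, for all $p\ge1$.
\end{enumerate}
\end{exs}

On Hilbert spaces we can identify the operators with a gap that are compatible
with every generator. The first half of the next statement is the familiar
Plancherel argument of systems theory.

\begin{cor}\label{hilb}
Let $X$ be an infinite dimensional Hilbert space, $p\ge2$, and
$c:=\sup_{\xi\in\RR}\|\Phi_{i\xi}\|$. If $c<\infty$, then {\rm(DE)} is well-posed
for every generator $A$. If $c=\infty$ and $\Phi$ has a gap, then {\rm(DE)} is not
well-posed for some skew-adjoint $A$.
\end{cor}

\begin{proof}
For $u\in C_c^\infty(\RR,X)$ the function $s\mapsto\Phi u_s$ has Fourier transform
$\Phi_{i\xi}\hat u(\xi)$, so its $L^2$ norm is at most $c\|u\|_2$. If $c<\infty$,
extension and density give the estimate in Examples~\ref{exs}(c).

Let $c=\infty$. By the uniform boundedness principle,
$Y:=\{y:\sup_\xi\|\Phi_{i\xi}^*y\|<\infty\}$ is a proper linear subspace of $X$.
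There is an orthonormal sequence $(e_n)$ outside $Y$. Indeed, suppose that
$e_1,\dots,e_{n-1},e$ are orthonormal and lie outside $Y$. A two-dimensional
subspace containing $e$ and orthogonal to $e_1,\dots,e_{n-1}$ meets $Y$ in at most
a line. So it has an orthonormal basis $e_n,\tilde e$ outside $Y$, and the
induction continues.

Choose $\xi_n$ with $\|\Phi_{i\xi_n}^*e_n\|\ge n$. Let $A$ be the skew-adjoint
operator with $Ae_n=i\xi_ne_n$ which vanishes on the orthogonal complement of the
$e_n$. For $u(t)=e^{i\xi_nt}x$ we obtain
$|\langle(Fu)(t),e_n\rangle|=t\,|\langle x,\Phi_{i\xi_n}^*e_n\rangle|$. So (N)
fails, and Theorem~\ref{crit} applies.
\end{proof}

Without a gap, well-posedness may depend on the sign of $\Phi$. The following
damping term is of a type familiar from Volterra equations, see \cite[Section 4]{Pr}.

\begin{exa}\label{sign}
Let $p>1$ and let $A$ generate a contraction semigroup with
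$i\RR\subset\sigma(A)$, for instance $A=d/dx$ on $L^2(\RR)$. With
$k(\sigma):=-\log|\sigma|$ put
\[
\Phi f:=\int_{-1}^0\frac{f(\sigma)-f(0)}{|\sigma|}\,d\sigma
=-\int_{-1}^0k(\sigma)f'(\sigma)\,d\sigma .
\]
We claim that (DE) is well-posed for $\Phi$ but not for $-\Phi$. In particular,
$\Phi$ satisfies neither (M) nor (N).

Replace $k$ by $k_n:=\min(k,n)$, which restricts the first integral to
$[-1,-e^{-n}]$. The resulting equation is well-posed by Examples~\ref{exs}(c).
Let $u$ be a solution and $v:=\|u(\cdot)\|$. Applying a norming functional of
$u(t)$ to the equation and using dissipativity, we get for almost all $t>0$
\[
v'(t)\le\int_{-1}^{-e^{-n}}\frac{v(t+\sigma)-v(t)}{|\sigma|}\,d\sigma
=-\frac d{dt}\int_{-1}^0k_n(\sigma)v(t+\sigma)\,d\sigma .
\]
Thus $\|u(t)\|\le\|x\|+\|k\|_{p'}\|f\|_p$, and the delay semigroups are bounded
uniformly in $t$ and $n$. Since $k_n\to k$ in $L^{p'}$, Lemma~\ref{res} shows that
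the Hille--Yosida estimates pass to the limit for $\lambda\ge\lambda_0$. So $\cA$
is a generator.

Next, $\Phi_\lambda=\varphi(\lambda)I$ with
$\varphi(\lambda)=\int_0^1(e^{-\lambda r}-1)\,dr/r$. For $a>0$ we have
$a+\varphi(a)>0$. On the other hand $\Re\varphi(a+i\xi)\to-\infty$ as
$\xi\to\infty$: the integrand has nonpositive real part, and its integral over
$[\varepsilon,1]$ tends to $\log\varepsilon$. Hence
$\lambda+\varphi(\lambda)\in i\RR\subset\sigma(A)$ for some $\lambda$ with
$\Re\lambda=a$. By \eqref{char}, which is valid for all complex $\lambda$, this
$\lambda$ lies in the spectrum of the matrix belonging to $-\Phi$. As $a>0$ is
arbitrary, that matrix is not a generator.
\end{exa}

\section{Bounded semivariation}

In this section we prove the converse of Examples~\ref{exs}(a). It suffices to
test the equation on a small class of delay operators. For
$K\in C([-1,-\frac12],\cL(X))$ put
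\[
\Phi^Kf:=\int_{-1}^{-1/2}K(\sigma)f'(\sigma)\,d\sigma .
\]
This operator is bounded on $\Wp$ for every $p$. Let $\cZ$ be the Banach space of
pairs $(K,f)$ such that all $K(\sigma)$ are compact, $f\in C^1([-1,0],X)$ and
$f(0)=0$, with norm $\|K\|_\infty+\|f'\|_\infty$.

\begin{theo}\label{main}
Let $A$ generate a strongly continuous semigroup $S$ on a complex Banach space
$X$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item $S$ has bounded semivariation.
\item For every $p\in[1,\infty)$, {\rm(DE)} is well-posed for all $\Phi\in\cL(\Wp,X)$.
\item For some $p\in[1,\infty)$, {\rm(DE)} is well-posed for all $\Phi\in\cL(\Wp,X)$.
\item The pairs $(K,f)$ for which {\rm(DE)} with $\Phi=\Phi^K$ and data $(0,f)$
has a local solution form a non-meagre subset of $\cZ$.
\end{enumerate}
\end{theo}

For the proof we need three classical results.

\begin{theo}\label{tools}\leavevmode
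\begin{enumerate}[(a)]
\item {\rm(Maurey--Pisier \cite{MP})} Let $Y$ be an infinite dimensional complex
Banach space and let $s\in[1,2]$ be the supremum of its Rademacher types. There is
$\gamma\ge1$ such that for each $n$ there are $y_1,\dots,y_n\in Y$ with
$\gamma^{-1}\|a\|_s\le\|\sum_la_ly_l\|\le\|a\|_s$ for all $a\in\CC^n$.
\item {\rm(Krivine \cite{Kr}, in the form given in \cite{Le})} Let $(z_k)_{k\ge1}$
be a linearly independent sequence in a real Banach space. There is
$r\in[1,\infty]$ such that for each $n$ there are indices $0=j_0<\dots<j_n$ and
vectors $y_i\in\operatorname{span}\{z_k:j_{i-1}<k\le j_i\}$ with
$\|a\|_r\le\|\sum_ia_iy_i\|\le2\|a\|_r$ for all $a\in\RR^n$.
\item {\rm(M.~Riesz \cite{Ri})} For $1<q<\infty$ the operator
$(Ha)_i:=\sum_{l\ne i}a_l/(i-l)$ on $\ell^q_n$ has norm at most a constant $c_q$
independent of $n$.
\end{enumerate}
\end{theo}

Part (a) is usually stated for real scalars. The complex form follows by passing
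to the differences $e_{2l}-e_{2l-1}$ in a spreading model, which are unconditional
for complex coefficients as well.

From here to the proof of Theorem~\ref{main} we assume that \emph{{\rm(iv)} holds
and $A$ is unbounded}. In particular $\dim X=\infty$. Let $q'\in[1,2]$ be the
supremum of the types of $X^*$, and let $q\in[2,\infty]$ be its conjugate exponent.

\begin{lemma}\label{bil}
There are $\tau\in(0,\frac12]$ and $C_1$ with the following property. Let $n\in\NN$,
$\kappa\in C([-1,-\frac12],\cL(\ell^q_n,X))$, $g\in C([-1,0],\ell^q_n)$, and
\[
h(s):=\int_{-1}^{-1/2}\kappa(\sigma)g(s+\sigma)\,d\sigma,\qquad0\le s\le\tau .
\]
If $(S*h)(\tau)\in D(A)$, then
$\|A(S*h)(\tau)\|\le C_1\|\kappa\|_\infty\|g\|_\infty$.
\end{lemma}

\begin{proof}
For $(K,f)\in\cZ$ and $0<t\le\frac12$ put
\[
U_t(K,f):=\int_0^tS(t-s)\int_{-1}^{-1/2}K(\sigma)f'(s+\sigma)\,d\sigma\,ds .
\]
This is a bounded bilinear map. If a local solution $u$ exists, then
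$U_t(K,f)=u(t)\in D(A)$ for small $t$. Put $A_m:=m(S(1/m)-I)$. The set in (iv) is
then covered by the closed sets
\[
\{(K,f)\in\cZ:\sup\nolimits_m\|A_mU_{1/j}(K,f)\|\le N\},\qquad j,N=2,3,\dots
\]
One of them contains a ball; let $\tau=1/j$ for that one. Bilinear maps which are
uniformly bounded on a ball have uniformly bounded norms. Letting $m\to\infty$,
we obtain a constant $C_0$ such that
\begin{equation}\label{baire}
\|AU_\tau(K,f)\|\le C_0\|K\|_\infty\|f'\|_\infty
\quad\text{whenever }U_\tau(K,f)\in D(A).
\end{equation}

Choose $x_1^*,\dots,x_n^*\in X^*$ according to Theorem~\ref{tools}(a), and define
$Q:X\to\ell^q_n$ by $Qx:=(\langle x,x_l^*\rangle)_l$. Then $\|Q\|\le1$ and
$\|Q^*a\|\ge\gamma^{-1}\|a\|_{q'}$. Hence each $v\in\ell^q_n$ has a preimage of
norm at most $2\gamma\|v\|$. Lifting the values at the nodes, we can lift
piecewise linear functions with the same constant. Now $g$ is the sum of a series
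of piecewise linear functions whose norms add up to at most $2\|g\|_\infty$. So
there is $f\in C^1([-1,0],X)$ with $f(0)=0$, $Qf'=g$ and
$\|f'\|_\infty\le4\gamma\|g\|_\infty$. Apply \eqref{baire} with
$K(\sigma):=\kappa(\sigma)Q$.
\end{proof}

Fix $\omega>0$ larger than the growth bound of $S$, and put
\[
\Lambda:=\omega+\tfrac{2\pi i}\tau\mathbb Z,\qquad
T(\lambda):=-AR(\lambda,A)=I-\lambda R(\lambda,A).
\]
We denote the unit vectors of $\ell^q_n$ by $e_1,\dots,e_n$.

\begin{lemma}\label{freq}
There is $C_2$ such that
\begin{equation}\label{key}
\Bigl\|\sum_{l=1}^nT(\mu_l)\beta e_l\Bigr\|\le C_2\,n^{1/q}\|\beta\|
\end{equation}
for all $n$, all $\mu_1,\dots,\mu_n\in\Lambda$ and all $\beta\in\cL(\ell^q_n,X)$.
Moreover, $S$ is analytic.
\end{lemma}

\begin{proof}
In Lemma~\ref{bil} take $g(\sigma):=(e^{\mu_l\sigma})_l$ and
$\kappa(\sigma):=2\beta\operatorname{diag}(e^{-\mu_l\sigma})$. Then
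$\|g\|_\infty\le n^{1/q}$, $\|\kappa\|_\infty\le2e^\omega\|\beta\|$ and
$h(s)=\sum_le^{\mu_ls}\beta e_l$. Since $e^{\mu_l\tau}=e^{\omega\tau}$,
\[
(S*h)(\tau)=\bigl(e^{\omega\tau}-S(\tau)\bigr)\sum_{l=1}^nR(\mu_l,A)\beta e_l\in D(A).
\]
The operator $e^{\omega\tau}-S(\tau)$ is invertible and commutes with $A$. This
gives \eqref{key}.

The case $n=1$ shows that $\lambda R(\lambda,A)$ is bounded on $\Lambda$. The
resolvent is bounded on the line $\Re\lambda=\omega$, and each point of this line
is within $\pi/\tau$ of $\Lambda$. By the resolvent identity,
$\lambda R(\lambda,A)$ is bounded on the whole line. This characterizes analytic
semigroups \cite[Corollary 3.7.18]{ABHN}.
\end{proof}

\begin{prop}\label{finite}
We have $q=\infty$.
\end{prop}

\begin{proof}
Suppose that $q<\infty$. We construct an operator $\beta$ violating \eqref{key}.

1. Let $L:=\sup_{\lambda\in\Lambda}\|T(\lambda)\|<\infty$. For $x\in D(A)$ we have
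$T(\lambda)x=-R(\lambda,A)Ax\to0$ as $|\lambda|\to\infty$ in $\Lambda$. By density,
$T(\lambda)x\to0$ for all $x\in X$. On the other hand, $A$ is unbounded, so there
are unit vectors $x_m$ with $R(\omega,A)x_m\to0$. By the resolvent identity,
$T(\lambda)x_m-x_m\to0$ for each fixed $\lambda\in\Lambda$.

We can therefore choose successively $\nu_0,z_1,\nu_1,z_2,\dots$, with
$\nu_j\in\Lambda$ and $\|z_k\|=1$, such that
\begin{equation}\label{hump}
T(\nu_j)z_k=\begin{cases}z_k+d_{jk},&k>j,\\ d_{jk},&k\le j,\end{cases}
\qquad\|d_{jk}\|\le2^{-j-k-3}.
\end{equation}
Note that $\sum_{j\ge0,\,k\ge1}\|d_{jk}\|\le1/4$. If $y=\sum_ka_kz_k$ is a finite
sum and $j\ge1$, then $(T(\nu_{j-1})-T(\nu_j))y$ differs from $a_jz_j$ by at most
$\frac14\max_k|a_k|$. It follows that
\begin{equation}\label{coef}
\max_k|a_k|\le3L\|y\| .
\end{equation}
In particular, the $z_k$ are linearly independent.

2. Apply Theorem~\ref{tools}(b) to $(z_k)$, regarding $X$ as a real space. We
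obtain $r$ and, for each $n$, indices $j_i$ and blocks $y_1,\dots,y_n$. Let
$q<s<\infty$. Since $X^*$ has type $s'$, the space $X$ has cotype $s$. The cotype
inequality for $y_1,\dots,y_n$ gives $n^{1/s}=O(n^{1/r})$. Thus $r\le q<\infty$.

3. Define $\beta:\ell^q_n\to X$ by $\beta a:=\sum_i(Ha)_iy_i$, so that
$\beta e_l=\sum_{i\ne l}y_i/(i-l)$. Splitting $Ha$ into real and imaginary parts,
we find
\[
\|\beta a\|\le4\|Ha\|_r\le4c_q\,n^{1/r-1/q}\|a\|_q .
\]
Put $\mu_l:=\nu_{j_l}$. By \eqref{hump}, up to the terms containing the $d_{jk}$,
the vector $T(\mu_l)y_i$ equals $y_i$ for $i>l$ and $0$ for $i\le l$. By
\eqref{coef} the coefficients of the $y_i$ are bounded by $6L$. Each $d_{jk}$
occurs for at most one pair $(l,i)$. Hence
\[
\Bigl\|\sum_{l=1}^nT(\mu_l)\beta e_l
-\sum_{i=2}^n\Bigl(1+\frac12+\dots+\frac1{i-1}\Bigr)y_i\Bigr\|\le2L .
\]
The coefficient of $y_i$ is at least $\log i$. We apply the lower $\ell^r$
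estimate, keep the terms with $i>n/2$, and use \eqref{key}. This gives
\[
(n/2)^{1/r}\log(n/2)-2L\le4c_qC_2\,n^{1/r},
\]
which is false for large $n$.
\end{proof}

\begin{prop}\label{infinite}
The semigroup $S$ has bounded semivariation.
\end{prop}

\begin{proof}
Put $t_j:=2^{-j}\tau$ for $j\ge0$.

1. We claim that for all $y_2,\dots,y_n\in X$
\begin{equation}\label{weak}
\Bigl\|\sum_{j=2}^n\bigl(S(t_j)-S(3t_j)\bigr)y_j\Bigr\|\le4C_1w,\qquad
w:=\sup_{\|x^*\|\le1}\Bigl(\sum_{j=2}^n|\langle y_j,x^*\rangle|^2\Bigr)^{1/2}.
\end{equation}
Let $I_j:=[\tau-3t_j,\tau-t_j]\subset(0,\tau)$ for $2\le j\le n$. No point lies in
more than two of these intervals. For $m\in\NN$ choose $\varphi_j\in C(\RR)$ with
$0\le\varphi_j\le\mathbf 1_{I_j}$ which equals $1$ at the points of $I_j$ having
distance at least $1/m$ from its endpoints. Let $\psi_0,\dots,\psi_m$ be the
piecewise linear partition of unity on $[-1,-\frac12]$ with nodes
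$\sigma_k:=-1+k/(2m)$.

Since $q=\infty$, we may apply Lemma~\ref{bil} to the space $\ell^\infty(\Gamma)$,
where $\Gamma$ is the finite set of pairs $(k,\varepsilon)$ with $0\le k\le m$ and
$\varepsilon=(\varepsilon_2,\dots,\varepsilon_n)\in\{-1,1\}^{n-1}$. Write
$\mathbb E$ for the average over $\varepsilon$, and put
\begin{align*}
g(\sigma)(k,\varepsilon)&:=\sum_j\varepsilon_j\varphi_j(\sigma-\sigma_k),\\
\kappa(\sigma)v&:=\sum_k\psi_k(\sigma)\sum_j
\mathbb E\bigl(\varepsilon_jv(k,\varepsilon)\bigr)\,y_j .
\end{align*}
Then $\|g\|_\infty\le2$. Since $\|\sum_ja_jy_j\|\le w\|a\|_2$, Bessel's inequality
gives $\|\kappa\|_\infty\le w$. The corresponding function $h$ is
\[
h_m(s)=\sum_jy_j\sum_k\int_{-1}^{-1/2}\psi_k(\sigma)\varphi_j(s+\sigma-\sigma_k)\,d\sigma .
\]
On the support of $\psi_k$ we have $|\sigma-\sigma_k|\le1/(2m)$. So $h_m$ converges
boundedly and almost everywhere to $\frac12\sum_j\mathbf 1_{I_j}y_j$, and it
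vanishes on $[\tau-t_n/2,\tau]$ for large $m$. As $S$ is analytic,
$(S*h_m)(\tau)\in D(A)$ for these $m$, and
\[
A(S*h_m)(\tau)=\int_0^\tau AS(\tau-s)h_m(s)\,ds\longrightarrow
\frac12\sum_j\bigl(S(3t_j)-S(t_j)\bigr)y_j .
\]
This proves \eqref{weak}.

2. Put $b:=\sup_{0<t\le1}\|tAS(t)\|<\infty$ and
\[
B_j:=t_jAS(t_j),\qquad V_n:=\sup_{\|x^*\|\le1}\sum_{j=0}^n\|B_j^*x^*\|<\infty .
\]
We use \eqref{weak} with $y_j:=B_jx_j$, where $\|x_j\|\le1$. Then $w^2\le bV_n$ and
\[
\bigl(S(t_j)-S(3t_j)\bigr)B_j=\tfrac12B_{j-1}-\tfrac14B_{j-2}.
\]
Taking the supremum over the $x_j$, we obtain for $\|x^*\|\le1$
\[
16C_1(bV_n)^{1/2}\ge\sum_{j=2}^n\|2B_{j-1}^*x^*-B_{j-2}^*x^*\|
\ge\sum_{j=0}^n\|B_j^*x^*\|-3b .
\]
Thus $V_n\le3b+16C_1(bV_n)^{1/2}$, and so $V_\infty:=\sup_nV_n$ is finite.

3. For $t_j\le t\le2t_j$ we have $AS(t)=t_j^{-1}B_jS(t-t_j)$. Hence
\[
\int_0^1\|(AS(t))^*x^*\|\,dt\le MV_\infty+b/\tau\qquad\text{for }\|x^*\|\le1 .
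\]
Since $\langle(S(s_i)-S(s_{i-1}))x_i,x^*\rangle
=\int_{s_{i-1}}^{s_i}\langle x_i,(AS(t))^*x^*\rangle\,dt$, the same number bounds
the semivariation of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(ii) follows from Examples~\ref{exs}(a) and
Theorem~\ref{crit}, and (ii)$\Rightarrow$(iii) is trivial. Under (iii) the set in
(iv) is all of $\cZ$, which is non-meagre by Baire's theorem. Finally assume (iv).
If $A$ is bounded, then $S$ is Lipschitz in norm on $[0,1]$, and (i) holds. If $A$
is unbounded, then (i) is Proposition~\ref{infinite}.
\end{proof}

Baillon's theorem \cite{Ba,EG}, together with \cite{Tr}, states that a semigroup
of bounded semivariation has a bounded generator unless $X$ contains an isomorphic
copy of $c_0$. This gives the exact range of Delfour's theorem on such spaces.

\begin{cor}\label{noc0}
Let $1\le p<\infty$ and suppose that $X$ contains no isomorphic copy of $c_0$, for
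instance that $X$ is reflexive or an $L^1$-space. Then {\rm(DE)} is well-posed for
every $\Phi\in\cL(\Wp,X)$ if and only if $A$ is bounded.
\end{cor}

\begin{rem}
The assumption on $X$ cannot be omitted. On $c_0$ the unbounded operator
$A(x_n):=(-nx_n)$ generates a semigroup of semivariation at most $1$, because each
function $t\mapsto e^{-nt}$ has variation at most $1$. This is Kato's example, see
\cite{JSW}. For this $A$ every delay operator gives a well-posed equation.
\end{rem}

\begin{exa}
Let $\Omega\subset\RR^d$ be a bounded smooth domain, $X:=L^r(\Omega)$ and
$1<p,r<\infty$. Consider the reaction-diffusion equation
\[
\begin{cases}
\partial_tw(\cdot,t)=\Delta w(\cdot,t)
+\displaystyle\int_{-1}^{-1/2}K(\sigma)\,\partial_tw(\cdot,t+\sigma)\,d\sigma,&t\ge0,\\
w(\cdot,t)=0\ \text{ on }\partial\Omega,&t\ge0,\\
w(\cdot,t)=f(t),&-1\le t\le0 .
\end{cases}
\]
The Dirichlet Laplacian is unbounded and $X$ is reflexive, so the heat semigroup
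does not have bounded semivariation. By Theorem~\ref{main}, for all
$(K,f)\in\cZ$ outside a meagre set there is no solution on any time interval.

Suppose instead that $K$ is H\"older continuous of order $\alpha\in(0,1]$. Its
piecewise linear interpolant $K_\delta$ with mesh comparable to $\delta$ satisfies
$\|K-K_\delta\|_\infty=O(\delta^\alpha)$ and
$\|K_\delta'\|_\infty=O(\delta^{\alpha-1})$. Integrating by parts in
$\Phi^{K_\delta}f$ and using \eqref{sob} for the boundary terms, we find
$m(\delta)=O(\delta^\alpha+\delta^{1-1/p})$. The heat semigroup is analytic, so
the equation is well-posed by Examples~\ref{exs}(b).

This conclusion cannot be obtained from (M). The Weierstrass kernel
\[
K(\sigma):=\sum_{j\ge1}2^{-j/2}e^{-i\xi_j\sigma}I,\qquad\xi_j:=4\pi\,2^j,
\]
is H\"older continuous of order $1/2$, and $\Phi^K_{i\xi_j}=2\pi i\,2^{j/2}I$. Take
$\|x\|=1$ and the data $(0,\chi\epsilon_{i\xi_j}\otimes x)$, where $\chi$ is smooth,
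$0\le\chi\le1$, $\chi=1$ on $[-1,-\frac14]$ and $\chi(0)=0$. These data have norm
at most $1$, while the integrand in (M) equals $2\pi\,2^{j/2}$ for
$0\le s\le\frac14$. So (M) fails for every $t_0>0$, even if an arbitrary constant
is allowed in place of $\theta$.
\end{exa}

\end{document}
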